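\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsthm, amsmath, amssymb}
\usepackage[margin=1.2in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\bs}{\boldsymbol}
\newcommand{\ve}{\varepsilon}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Af}{\mathbf{A}_{\mathrm{fin}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Hecke eigenvalues on quadrics]{The order of magnitude of sums of Hecke eigenvalues over quadrics}
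\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a non-singular integral quadratic form in four variables, and let $\lambda(n)$ be the Hecke eigenvalues of a cuspidal newform. We show that the smoothed sum of $\lambda(x_1)$ over the integer zeros of $F$ of size $X$ is $O(X^{3/2})$. Unless the plane $x_1=0$ is tangent to the quadric, the sum equals $C_1X^{3/2}+C_2X+o(X)$. Both terms occur for a diagonal form, so the exponent $3/2$, which replaces Kumaraswamy's $11/6$, is best possible.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Averages of Fourier coefficients of automorphic forms over sets defined by a quadratic equation have a long history. Hooley~\cite{H} treated the divisor function along the values of a quadratic polynomial, and Blomer~\cite{B} did the same for coefficients of cusp forms. This paper concerns the analogous question on a quadric surface.

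Let $F\in\Z[\bs x]$ be a non-singular quadratic form in four variables, and let $w$ be a smooth function with compact support in $(0,\infty)\times\R^3$. For an arithmetic function $a(n)$, put
\[
N(a;X)=\sum_{\substack{\bs x\in\Z^4\\F(\bs x)=0}}w\left(\frac{\bs x}{X}\right)a(x_1).
\]
Heath-Brown~\cite{HB} evaluated this sum asymptotically for $a=1$. Kumaraswamy~\cite[Theorem 1.1]{K} took for $a(n)$ the normalised coefficients $\lambda(n)$ of a holomorphic Hecke cusp form of full level, and proved that
\begin{equation}\label{eq:K}
N(\lambda;X)\ll_\ve X^{2-\frac16+\ve}
\end{equation}
when $F$ is diagonal and $w$ is supported in $[1/2,2]^4$. More recently, Guria, Sharma and Singh~\cite{GSS} have treated arbitrary weights $a(n)$, provided that $\det F$ is not a square and $F(0,x_2,x_3,x_4)$ is non-singular. Their error term contains $X^{7/8}\sum_{n\asymp X}|a(n)|$, so it does not sharpen \eqref{eq:K}, which to our knowledge is the best bound in the literature.

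We shall replace \eqref{eq:K} by an asymptotic formula. Throughout, $f$ is a cuspidal newform, holomorphic or Maass, of any level, with nebentypus $\omega$ and normalised Hecke eigenvalues $\lambda(n)$. We write $\chi$ for the character of $\Q(\sqrt{\det F})$, which is trivial if $\det F$ is a square. Our main result covers, in particular, all non-singular diagonal forms.

\begin{theorem}\label{mainthm}
Suppose that $F(0,x_2,x_3,x_4)$ is non-singular. Then there are constants $C_1$, $C_2$ and $c>0$ such that, for $X\geq2$,
\[
N(\lambda;X)=C_1X^{\frac32}+C_2X+O\left(X\exp(-c\sqrt{\log X})\right).
\]
We have $C_1=0$ unless $\omega=1$ and $L(\frac12,f)L(\frac12,f\otimes\chi)\neq0$, and we have $C_2=0$ unless $\omega=\chi$.

If $\frac34\leq\vartheta<1$ and neither $L(s,f\otimes\chi)$ nor $L(2s-1,\omega)$ vanishes for $\Re s>\vartheta$, then the error term is $O_\ve(X^{\vartheta+\ve})$.
\end{theorem}

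Both main terms are present even under the hypotheses of \eqref{eq:K}.

\begin{theorem}\label{sharp}
Let $f$ be holomorphic of full level, and let $F=x_1^2+x_2^2-x_3^2-x_4^2$. Then $C_2\neq0$ for every $w\geq0$ that does not vanish identically on $F=0$. If $L(\frac12,f)\neq0$, then $C_1\neq0$ for some $w\geq0$ supported in $[1/2,2]^4$.
\end{theorem}

Thus the least exponent that can be put in \eqref{eq:K} is determined for each $f$. It is $3/2$ if $L(\frac12,f)\neq0$. This is so for Ramanujan's $\Delta$, which is positive on the imaginary axis. It is $1$ if $L(\frac12,f)=0$, for example if the weight is $2\bmod4$. In neither case is a factor $X^\ve$ needed.

Theorem~\ref{mainthm} leaves out the forms for which the plane $x_1=0$ is tangent to the quadric. They satisfy the same upper bound, but the asymptotic formula can fail.

\begin{theorem}\label{tangent}
Suppose that $F(0,x_2,x_3,x_4)$ is singular. Then for some $c>0$,
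\[
N(\lambda;X)\ll X^{\frac32}\exp(-c\sqrt{\log X}).
\]
If $\frac12\leq\vartheta<1$ and $L(s,\chi\omega)\neq0$ for $\Re s>\vartheta$, then $N(\lambda;X)\ll_\ve X^{1+\vartheta/2+\ve}$. If $F=x_1x_4-x_2x_3$ and $f$ is holomorphic of full level, then $N(\lambda;X)\neq o(X^{5/4})$ for some $w$.
\end{theorem}

Consequently $N(\lambda;X)\ll X^{3/2}$ for every non-singular $F$ and every $f$.

\begin{remark}
The generalised Riemann hypothesis gives $\vartheta=3/4$ in Theorem~\ref{mainthm} and $\vartheta=1/2$ in Theorem~\ref{tangent}. The zero-free half-plane for Dirichlet $L$-functions in the preprint~\cite{O} gives the exponent $23/16+\ve$ in Theorem~\ref{tangent}. Our proofs do not use that work.
\end{remark}

We close the introduction with an outline of the argument. The papers \cite{K,GSS} use the $\delta$-method, whereas we use spectral theory. The zeros of $F$ with $x_1=n$ are rational points of denominator $n$ on an affine quadric, which is homogeneous under the multiplicative group of a quaternion algebra. Their weighted number is, in essence, the value at the identity of a Hecke operator of index $n$ applied to a fixed automorphic function. A representation $\pi$ contributes roughly $n^{1/2}\lambda_\pi(n)$ to this count, so summing against $\lambda(n)n^{-s}$ produces $L(s-\frac12,f\times\pi)$. This has a pole at $s=3/2$ exactly when $\pi$ corresponds to $f$. The term $C_2X$ comes from the constant function and, when $\det F$ is a square, from an Eisenstein series.

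The link between representations of squares by ternary forms and Hecke eigenvalues goes back to Hurwitz and Shimura~\cite{Sh}. Duke~\cite{D} applied it to rational points on the sphere; see also Burrin and Gr\"obner~\cite{BG}. Our automorphic function is an adelic version of the one in Duke, Rudnick and Sarnak~\cite{DRS}. Subtracting an Eisenstein series to gain integrability is a device familiar from Zagier~\cite{Z}, and Sobolev norms are used to control spectral sums much as in Blomer and Harcos~\cite{BH}.

\subsection*{Notation}
We write $\bs x=(x_1,\bs x')$ and $\sigma=\Re s$. Dirichlet characters are called equal if they come from the same primitive character. For a finite set $S$ of primes, $L^S$ is an $L$-function with the Euler factors in $S$ removed, and $n\mid S^\infty$ means that all prime factors of $n$ lie in $S$. We put $\theta=7/64$. The letter $A$ denotes a large constant, which may depend on $\ve$ and may change from line to line. All constants may depend on $F$, $f$ and $w$.

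\section{Preliminaries}

\subsection{$L$-functions}\label{ssL}
The facts in this subsection may be found in \cite[Chapter 5]{IK}, \cite{J} and \cite{KS}. We have
\begin{equation}\label{eq:hecke}
\sum_{a\geq0}\lambda(p^a)Y^a=(1-\lambda(p)Y+\omega(p)Y^2)^{-1},\qquad|\lambda(p^a)|\leq(a+1)p^{a\theta}.
\end{equation}
For a Dirichlet character $\eta$, the function $L(s,f\otimes\eta)$ is entire and grows polynomially in vertical strips. Let $L(s)$ be such a function, or a Dirichlet $L$-function. Then for some $c>0$, depending on $L$, the function $1/L(s)$ is holomorphic and polynomially bounded for $\sigma\geq1-c/\log(2+|\Im s|)$. If $L(s)\neq0$ for $\sigma>\vartheta\geq\frac12$, the same is true for $\sigma\geq\vartheta+\ve$.

Let $S$ be a finite set containing the primes that divide the level of $f$ or the conductor of $\chi$. Let $\pi$ be an automorphic representation of $\PGL_2(\A)$, cuspidal or induced from a unitary character, of bounded conductor and unramified outside $S$. Write $\lambda_\pi(p)$ for its normalised Hecke eigenvalues and $\Omega_\pi$ for its eigenvalue under the Casimir operator $\Omega$. Its Satake parameters at an unramified prime $p$ are at most $p^\theta$ in modulus.

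The function $L^S(s,f\times\pi)$ is holomorphic for $\sigma>0$, except for a simple pole at $s=1$ when $\omega=1$ and $\pi$ is generated by $f$. The convexity bound gives
\begin{equation}\label{eq:convex}
(s-1)L^S(s,f\times\pi)\ll(2+|s|+|\Omega_\pi|)^A\qquad(\tfrac14\leq\sigma\leq6).
\end{equation}
The same bound holds for $\pi\times\widetilde\pi$ at $s=1+\ve$. The logarithm of that $L$-function has non-negative coefficients, so
\begin{equation}\label{eq:meansquare}
\sum_{p\notin S}|\lambda_\pi(p)|^2p^{-1-\ve}\ll_\ve\log(2+|\Omega_\pi|).
\end{equation}

\subsection{Some Euler products}

\begin{lemma}\label{euler}
Suppose that $\sum_{a\geq0}h_aY^a=(1-\xi Y)(1-\beta_1Y)^{-1}(1-\beta_2Y)^{-1}$, and let $P_j=1-\lambda(p)\beta_jY+\omega(p)\beta_j^2Y^2$. Then
\begin{align*}
P_1P_2\sum_{a\geq0}\lambda(p^a)h_aY^a&=1-\xi\lambda(p)Y+\omega(p)\big(\xi(\beta_1+\beta_2)-\beta_1\beta_2\big)Y^2,\\
P_1P_2\sum_{a\geq0}\lambda(p^a)h_{a+1}Y^a&=\beta_1+\beta_2-\xi-\beta_1\beta_2\big(\lambda(p)Y-\xi\omega(p)Y^2\big).
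\end{align*}
\end{lemma}

\begin{proof}
By continuity we may suppose that $\beta_1\neq\beta_2$. Then
$(\beta_1-\beta_2)h_a=(\beta_1-\xi)\beta_1^a-(\beta_2-\xi)\beta_2^a$, and both identities follow from \eqref{eq:hecke}.
\end{proof}

Given numbers $\tau_p$ for $p\notin S$, define $h(p^a)$ and $\cZ(s)$ by
\begin{equation}\label{eq:Z}
\sum_{a\geq0}h(p^a)Y^a=\frac{1-\chi(p)Y}{1-\tau_pY+pY^2},\qquad
\cZ(s)=\prod_{p\notin S}\sum_{a\geq0}\frac{\lambda(p^a)h(p^a)}{p^{as}}.
\end{equation}
When $\tau_p=p^{1/2}\lambda_\pi(p)$ we write $\cZ_\pi(s)$ for $\cZ(s)$. Set
\[
\cL(s)=L^S(s,f\otimes\chi)L^S(2s-1,\omega).
\]

\begin{lemma}\label{products}
Let $0<\ve<1/100$. The following hold, by analytic continuation, for $\sigma\geq\frac34+\ve$.
\begin{enumerate}
\item We have $\cL(s)\cZ_\pi(s)=L^S(s-\frac12,f\times\pi)\mathcal A_\pi(s)$, where $\mathcal A_\pi(s)$ is holomorphic and $O_\ve((2+|\Omega_\pi|)^A)$.
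\item Let $\tau_p=\eta(p)(p^{1+u}+p^{-u})$, where $|u|\leq\ve$ and $\eta\in\{1,\chi\}$. Then
\[
\cL(s)\cZ(s)=L^S(s-1-u,f\otimes\eta)L^S(s+u,f\otimes\eta)L^S(2s-1-u,\chi\omega\eta)\mathcal A_\eta(s,u),
\]
where $\mathcal A_\eta(s,u)$ is holomorphic and bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{euler} with $\xi=\chi(p)$, $\beta_1+\beta_2=\tau_p$, $\beta_1\beta_2=p$ and $Y=p^{-s}$. The factors $(P_1P_2)^{-1}$ give the $L$-functions of $f$ on the right hand sides. The numerator is
\begin{equation}\label{eq:Mp}
M_p(s)=1-\chi(p)\lambda(p)p^{-s}-\omega(p)p^{1-2s}+\chi\omega(p)\tau_pp^{-2s}.
\end{equation}
The Euler factor of $\cL(s)$ is
\[
\cL_p=(1-\chi(p)\lambda(p)p^{-s}+\omega(p)p^{-2s})^{-1}(1-\omega(p)p^{1-2s})^{-1}=1+O(p^{-\frac12-2\ve}).
\]
Since $1+\theta-3\sigma<-9/8$, multiplying out gives
\[
M_p-\cL_p^{-1}=\chi\omega(p)\tau_pp^{-2s}+O(p^{-9/8}).
\]
In the first case it follows that $M_p\cL_p=1+O((1+|\lambda_\pi(p)|^2)p^{-1-2\ve})$, and we apply \eqref{eq:meansquare}. In the second case $|p^{1+u-2s}|\leq p^{-1/2-\ve}$, so that
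\[
M_p\cL_p\big(1-\chi\omega\eta(p)p^{1+u-2s}\big)=1+O(p^{-1-2\ve}).\qedhere
\]
\end{proof}

\subsection{Automorphic forms on quaternion algebras}\label{ssaut}
We refer to \cite{Bu,GJ,JL} for this material. Let $B$ be a quaternion algebra over $\Q$ with reduced norm $\nr$. Let $G$ be the quotient of $B^\times$ by its centre, and let $[G]=G(\Q)\backslash G(\A)$. The group $G(\A)$ acts on functions on $[G]$ by right translation.

At the primes where $B$ splits, we identify $B_p$ with $M_2(\Q_p)$ so that a fixed maximal order becomes $M_2(\Z_p)$. If $B$ is split we take $B=M_2(\Q)$, with the obvious identifications. Let $K_p=\PGL_2(\Z_p)$, and let $I_p$ be its subgroup of matrices that are upper triangular modulo $p$. In the group ring of $G(\Q_p)$, put $T_{p^{-1}}=0$ and
\[
T_{p^a}=\sum_{0\leq i\leq a}\ \sum_{0\leq j<p^i}\begin{pmatrix}p^i&j\\0&p^{a-i}\end{pmatrix},\qquad
U_p=\sum_{0\leq j<p}\begin{pmatrix}p&j\\0&1\end{pmatrix}.
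\]
On $K_p$-fixed vectors we have $\sum_aT_{p^a}Y^a=(1-T_pY+pY^2)^{-1}$. The operator $U_p$ preserves the $I_p$-fixed vectors. In an unramified principal series with $T_p$-eigenvalue $\tau_p$, it satisfies
\begin{equation}\label{eq:Uquad}
U_p^2-\tau_pU_p+p=0
\end{equation}
on these vectors. The only other infinite-dimensional irreducible representations with $I_p$-fixed vectors are the unramified twists of the Steinberg representation, where $U_p=\pm1$.

Let $L_0^2\subset L^2([G])$ be the orthogonal complement of the functions $\eta\circ\nr$, where $\eta$ runs over Dirichlet characters with $\eta^2=1$. Let $K'=\prod K_p'$ be a compact open subgroup of $G(\Af)$ with $K'_p=K_p$ for $p\notin S$. By the spectral decomposition and the Jacquet--Langlands correspondence, $(L^2_0)^{K'}$ is a direct integral of spaces $\pi^{K'}$. Here $\pi$ is irreducible and corresponds to a representation as in \S\ref{ssL}, which we also denote by $\pi$. On $\pi^{K'}$ we have $\Omega=\Omega_\pi$, and $T_p=p^{1/2}\lambda_\pi(p)$ for $p\notin S$.

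If $K'_p=I_p$, then on $\pi^{K'}$ we have $(U_p-\beta_1)(U_p-\beta_2)=0$ with $|\beta_j|\leq p^{1/2+\theta}$. Thus $U_p^a=\beta_1^a+(U_p-\beta_1)\sum_{i+j=a-1}\beta_1^i\beta_2^j$. Since $\|U_p\|\leq p$, we obtain
\begin{equation}\label{eq:Ubound}
\|U_p^a\|\ll_p(a+1)p^{a(\frac12+\theta)}\quad\text{on }(L_0^2)^{K'}.
\end{equation}

Let $\cS_m(\psi)$ be the sum of the $L^2$-norms of the derivatives of $\psi$ of order at most $m$, with respect to a basis of the Lie algebra of $G(\R)$. As $\dim G(\R)=3$, Sobolev's inequality gives
\begin{equation}\label{eq:sobolev}
|\psi(g)|\ll_{g,K'}\cS_2(\psi)
\end{equation}
for $K'$-invariant $\psi$.

\subsection{Eisenstein series}\label{sseis}
Let $G=\PGL_2$, let $P$ be the upper triangular subgroup, and let $K=\mathrm{PO}_2(\R)\prod K_p$, with its Haar probability measure. Write $n(x)=\mat1x01$ and $a(t)=\mat t001$. The Siegel set
\[
\mathfrak S=\{n(x)a(t)k:\ x,t\in\R,\ |x|\leq1,\ t\geq\tfrac12,\ k\in K\}
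\]
covers $[G]$ and carries the measure $t^{-2}\,dx\,dt\,dk$. For a smooth function $\rho$ on $(P(\A)\cap K)\backslash K$ and $\Re u>0$, put
\[
\rho_u(n(x)a(t)k)=|t|^{1+u}\rho(k),\qquad E(g,u;\rho)=\sum_{\gamma\in P(\Q)\backslash G(\Q)}\rho_u(\gamma g),
\]
where now $x\in\A$ and $t\in\A^\times$. This series continues to $\Re u>-1/2$. Its only singularity there is at most a simple pole at $u=0$, with constant residue $\frac3\pi\int_K\rho$. Its constant term is $\rho_u+O(|t|^{-\Re u})$. Hence, for $u$ in a compact subset of $0<|u|\leq1/4$,
\begin{equation}\label{eq:eisbound}
E(g,u;\rho)-\rho_u(g)\ll t^{1/4}\qquad(g\in\mathfrak S).
\end{equation}
The same holds for derivatives along $G(\R)$. For $\rho$ of fixed level, each implied constant is bounded by a $C^A$-norm of $\rho$. See \cite{GJ}, and \cite{La} for the passage from $K$-finite to smooth $\rho$.

\section{Setting up the spectral method}

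\subsection{Reduction to a Dirichlet series}
Until \S\ref{sectangent} we suppose that $Q(\bs x')=F(0,\bs x')$ is non-singular. Completing the square gives $F(\bs x)=Q(\bs x'+x_1\bs b)-d_0x_1^2$, with $\bs b\in\Q^3$ and $d_0\neq0$. Every non-singular ternary form is similar to the form $y\mapsto y^2$ on the trace zero subspace $B^0$ of a quaternion algebra $B$. We can therefore find a linear isomorphism $\iota:\Q^3\to B^0$ and a square-free integer $d$ such that $\iota(\bs z)^2=(d/d_0)Q(\bs z)$. Comparing determinants shows that $d$ equals $\det F$ up to a square. Put
\[
V=\{y\in B^0:y^2=d\},\qquad\Lambda=\iota(\Z^3),\qquad b=\iota(\bs b).
\]
The map $\bs x\mapsto\iota(\bs x'/x_1)+b$ identifies the integer zeros of $F$ having $x_1=n$ with $V(\Q)\cap(b+n^{-1}\Lambda)$.

We may suppose that there is a point $y_0\in V(\Q)$, since otherwise $N(\lambda;X)=0$. In particular, $B$ is split if $d=1$. By the Skolem--Noether theorem, $G$ acts transitively on $V$ by conjugation, over $\Q$ and over each completion. The stabiliser $H$ of $y_0$ is the torus attached to $\Q[y_0]$.

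Let $S$ consist of the primes that divide $2d$ or the level of $f$, those that ramify in $B$, and those for which $b\notin\Lambda_p$ or $\Lambda_p\neq B_p^0\cap M_2(\Z_p)$. Let $\Phi_{p,a}$ be the indicator function of $V(\Q_p)\cap(b+p^{-a}\Lambda_p)$, and put $\Phi_n=\bigotimes_p\Phi_{p,v_p(n)}$. For $\Phi\in C_c^\infty(V(\A))$, define
\[
(g\Phi)(y)=\Phi(g^{-1}yg),\qquad\Theta_\Phi(g)=\sum_{y\in V(\Q)}\Phi(g^{-1}yg).
\]
Then $\Theta_\Phi$ is a function on $[G]$, and $\Theta_{g\Phi}=g\Theta_\Phi$. For $\phi\in C_c^\infty(V(\R))$, let
\[
D(s,\phi)=\sum_{n\geq1}\lambda(n)n^{-s}\Theta_{\phi\otimes\Phi_n}(1).
\]
This converges absolutely for $\sigma\geq5$, since $\Theta_{\phi\otimes\Phi_n}(1)\ll_\phi n^3$. Mellin inversion gives
\begin{equation}\label{eq:mellin}
N(\lambda;X)=\frac1{2\pi i}\int_{(5)}D(s,\phi_s)X^s\,ds,
\end{equation}
where
\[
\phi_s(y)=\int_0^\infty w\big(t,t\,\iota^{-1}(y-b)\big)t^{s-1}\,dt.
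\]
The functions $\phi_s$ are entire in $s$ and supported in a fixed compact set. Their $C^A$-norms decay faster than any power of $|s|$ in vertical strips. From now on, implied constants may depend on a compact set containing the support of $\phi$.

\subsection{Decomposing $\Theta_\Phi$}
If $d=1$, then $\Theta_\Phi$ need not be square-integrable. In this case we put
\begin{equation}\label{eq:kappa}
\rho_\Phi(g)=\sum_\pm\int_\A\Phi\left(\pm g^{-1}\mat1v0{-1}g\right)dv,\qquad\kappa(\Phi)=\frac3\pi\int_K\rho_\Phi(k)\,dk.
\end{equation}
We have $\rho_\Phi(n(x)a(t)g)=|t|\rho_\Phi(g)$. As $|t|$ is the modular character of $P$, the functional $\kappa$ is $G(\A)$-invariant. Write $E_\Phi(g,u)=E(g,u;\rho_\Phi|_K)$, and define $E_\Phi^*$ by the Laurent expansion
\[
E_\Phi(g,u)=\kappa(\Phi)u^{-1}+E^*_\Phi(g)+O(|u|).
\]
If $d\neq1$ we put $E^*_\Phi=0$.

\begin{lemma}\label{decomp}
Let $\Phi=\phi\otimes\Xi$, where $\Xi\in C_c^\infty(V(\Af))$ is a fixed product of local functions. Then
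\begin{equation}\label{eq:decomp}
\Theta_\Phi=\Theta_\Phi^0+\sum_{\eta\in\{1,\chi\}}c_\eta(\Phi)\,\eta\circ\nr+E^*_\Phi,
\end{equation}
where $\Theta^0_\Phi\in L^2_0$. For each $m$ there is an $A$ such that $\cS_m(\Theta^0_\Phi)+|c_\eta(\Phi)|\ll\|\phi\|_{C^A}$.
\end{lemma}

\begin{proof}
We first show that $\cS_m(\Theta_\Phi-E_\Phi^*)\ll\|\phi\|_{C^A}$. This is clear if $[G]$ is compact, so let $B=M_2(\Q)$ and $g=n(x)a(t)k\in\mathfrak S$. If $\Phi(g^{-1}yg)\neq0$, then the entry $y_{21}$ has bounded denominator and $ty_{21}\ll1$. For large $t$ this forces $y_{21}=0$, and hence $y_{11}^2=d$. If $d\neq1$, it follows that $\Theta_\Phi$ has compact support, and the claim holds.

If $d=1$, then for large $t$ Poisson summation gives
\[
\Theta_\Phi(g)=\sum_\pm\sum_{v\in\Q}\Phi\left(\pm k^{-1}\mat1{(v+2x)/t}0{-1}k\right)=\rho_\Phi(g)+O(\|\phi\|_{C^2}).
\]
Averaging \eqref{eq:eisbound} over the circle $|u|=1/4$ gives $E^*_\Phi-\rho_\Phi\ll t^{1/4}\|\phi\|_{C^A}$. The same estimates apply to derivatives. Since $t^{1/4}$ is square-integrable on $\mathfrak S$, the claim follows.

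Let $c_\eta(\Phi)$ be the coefficient of $\eta\circ\nr$ in $\Theta_\Phi-E_\Phi^*$. It remains to show that it vanishes for $\eta\neq1,\chi$. Choose $p\notin S$ with $\chi(p)=1$ and $\eta(p)=-1$, and let $h\in G(\Q_p)$. If $d=1$, then $E_\Phi(gh,u)-E_{h\Phi}(g,u)$ is an Eisenstein series whose datum $\rho$ depends holomorphically on $u$ and vanishes at $u=0$. Its value at $u=0$ is therefore a residue, so $hE^*_\Phi-E^*_{h\Phi}$ is constant. In all cases we deduce that
\[
c_\eta(h\Phi)=\eta(\det h)c_\eta(\Phi).
\]
Regard $c_\eta$ as a distribution on $V(\Q_p)=G(\Q_p)/H(\Q_p)$, keeping the other components of $\Phi$ fixed. Its pull-back to $G(\Q_p)$ is a multiple of $\eta(\det g)\,dg$ and is right $H(\Q_p)$-invariant. The split torus $H(\Q_p)$ contains an element of determinant $p$, so the multiple is zero.
\end{proof}

\section{Hecke operators}

In this section we express the functions $\Phi_n$ in terms of finitely many test functions.

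\subsection{The primes outside $S$}

\begin{lemma}\label{good}
For $p\notin S$ we have $\Phi_{p,a}=(T_{p^a}-\chi(p)T_{p^{a-1}})\Phi_{p,0}$. If $d=1$, the same identity holds at $p=2$ for the indicator functions $\Phi^\circ_{2,a}$ of the sets
\[
\{y\in V(\Q_2):2^a(1+y)/2\in M_2(\Z_2)\}.
\]
\end{lemma}

\begin{proof}
Let $y\in V(\Q_p)$. Put $e=y$ in the first case and $e=(1+y)/2$ in the second. Then $\mathfrak o=\Z_p[e]$ is the maximal order of the unramified quadratic algebra $\Q_p[y]$. Let $j\geq0$ be least such that $p^je\in M_2(\Z_p)$. The left side of the identity, evaluated at $y$, is $1$ if $a\geq j$ and $0$ otherwise.

By definition, $(T_{p^a}\Phi_{p,0})(y)$ is the number of $e$-stable sublattices of $\Z_p^2$ of index $p^a$. The largest $e$-stable sublattice is $\{v\in\Z_p^2:ev\in\Z_p^2\}$. Since $\det e\in\Z_p$, the theory of elementary divisors shows that it has index $p^j$. It is free of rank one over $\mathfrak o$. We are therefore counting ideals of $\mathfrak o$ of index $p^{a-j}$, and there are $\sum_{0\leq i\leq a-j}\chi(p)^i$ of these. The identity follows.
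\end{proof}

\subsection{The primes in $S$}
If $B$ splits at $p$, let $\Xi_p$ be the indicator function of
\[
\{y\in V(\Q_p)\cap M_2(\Z_p):y_{21}\in\Z_p^\times\}.
\]
It is $I_p$-invariant, since the last condition says that $y$ is not upper triangular modulo $p$.

\begin{lemma}\label{bad}
Let $p\in S$. If $B$ is ramified at $p$, then $\Phi_{p,a}=\Phi_{p,a-1}$ for large $a$. Otherwise there are $a_0\geq1$ and $\mathfrak h\in\Z[G(\Q_p)]$ such that
\[
\Phi_{p,a}-\Phi_{p,a-1}=\mathfrak h\,U_p^{a-a_0}\Xi_p\qquad(a\geq a_0).
\]
\end{lemma}

\begin{proof}
Let $\|\cdot\|$ be the norm on $B_p^0$ defined by the lattice $\Lambda_p$. For large $a$, the difference is the indicator function of $\{y\in V(\Q_p):\|y\|=p^a\}$. In the ramified case $V(\Q_p)$ is compact, so this set is eventually empty.

In the split case, the points of $V(\Q_p)$ with $y_{21}\neq0$ are
\[
y(z,r)=r\nu(z)+\frac dr\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad\nu(z)=\begin{pmatrix}z&-z^2\\1&-z\end{pmatrix},
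\]
with $z\in\Q_p$ and $r\in\Q_p^\times$. Conjugation by $\mat tx01$ sends $y(z,r)$ to $y(tz+x,r/t)$. By induction, $U_p^a\Xi_p$ is the indicator function of
\[
\mathcal C_a=\{y(z,r):z\in\Z_p,\ |r|_p=p^a\}.
\]

Suppose that $y\in V(\Q_p)$ lies outside $M_2(\Z_p)$. From $y_{11}^2+y_{12}y_{21}=d$ we see that $\max(|y_{12}|_p,|y_{21}|_p)$ exceeds $1$ and is at least $|y_{11}|_p$. Such points with $|y_{21}|_p\geq|y_{12}|_p$ are exactly the $y(z,r)$ with $z\in\Z_p$ and $|r|_p>1$. The others are exactly the conjugates by $\mat0110$ of the $y(z,r)$ with $z\in p\Z_p$ and $|r|_p>1$. For any $k\geq1$, the set $V(\Q_p)\setminus M_2(\Z_p)$ is therefore a finite disjoint union of pieces
\[
\gamma\{y(z,r):z\in j+p^k\Z_p,\ |r|_p>1\}\gamma^{-1}.
\]
Take $k$ so large that $\|\gamma\nu(z)\gamma^{-1}\|$ is constant on each piece. If its value is $p^m$, then on that piece $\|y\|=p^m|r|_p$ when $|r|_p$ is large, and $\|y\|$ is bounded when $|r|_p$ is. For large $a$, the piece thus meets $\{\|y\|=p^a\}$ in the conjugate of $\mathcal C_{a-m-k}$ by $\gamma\mat{p^k}j01$. We take $a_0$ large and let $\mathfrak h$ be the sum of $\gamma\mat{p^k}j01U_p^{a_0-m-k}$ over the pieces.
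\end{proof}

For a set $J\subset S$ of primes at which $B$ splits, define $R_n=R_n^J$ multiplicatively, by putting for $a\geq1$
\[
R_{p^a}=\begin{cases}T_{p^a}-\chi(p)T_{p^{a-1}}&\text{if }p\notin S,\\U_p^a&\text{if }p\in J,\\0&\text{if }p\in S\setminus J.\end{cases}
\]
We say that $\Xi\in C_c^\infty(V(\Af))$ is \emph{adapted} to $J$ if it is a product of local functions, equal to $\Phi_{p,0}$ for $p\notin S$ and to $\Xi_p$ for $p\in J$.

\begin{proposition}\label{reduction}
There is an identity of formal Dirichlet series
\begin{equation}\label{eq:reduction}
\sum_n\lambda(n)n^{-s}\Phi_n=\sum_ie_i(s)\,g_i\sum_n\lambda(n)n^{-s}R_n^{J_i}\Xi^{(i)},
\end{equation}
in which $i$ runs over a finite set, $g_i\in G(\Af)$, the function $\Xi^{(i)}$ is adapted to $J_i$, and the Dirichlet series $e_i(s)$ converges absolutely for $\sigma>\theta$.
\end{proposition}

\begin{proof}
The left side is a product over primes, and Lemma~\ref{good} deals with $p\notin S$. For $p\in S$, put $\ell_a=\sum_{j\geq a}\lambda(p^j)p^{-js}$ and $\Phi_{p,-1}=0$. The factor at $p$ is
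\[
\sum_{a\geq0}\ell_a(\Phi_{p,a}-\Phi_{p,a-1}).
\]
By Lemma~\ref{bad} this consists of finitely many terms together with, in the split case, $\mathfrak h\sum_{a\geq0}\ell_{a_0+a}U_p^a\Xi_p$. By \eqref{eq:hecke} we have $\ell_{a+2}=\lambda(p)p^{-s}\ell_{a+1}-\omega(p)p^{-2s}\ell_a$, and so
\[
\sum_{a\geq0}\ell_{a_0+a}U_p^a=\big(\ell_{a_0}+(\ell_{a_0+1}-\lambda(p)p^{-s}\ell_{a_0})U_p\big)\sum_{a\geq0}\lambda(p^a)p^{-as}U_p^a.
\]
Expanding the product over $p\in S$ gives the result.
\end{proof}

\section{Proof of Theorem~\ref{mainthm}}

Call a function of $(s,\phi)$ \emph{tame} if it is linear in $\phi$, holomorphic for $\sigma>3/4$, and $O_\ve((1+|s|)^A\|\phi\|_{C^A})$ in each strip $\frac34+\ve\leq\sigma\leq6$.

By Proposition~\ref{reduction}, $D(s,\phi)$ is a finite linear combination, with coefficients $e_i(s)$, of series
\[
Z(s)=\sum_n\lambda(n)n^{-s}(R_n\Theta_\Phi)(g),\qquad\Phi=\phi\otimes\Xi,
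\]
where $g$ and $J$ are fixed and $\Xi$ is adapted to $J$. Put $S'=S\setminus J$. Choose $K'$ fixing $\Xi$, with $K_p'=K_p$ for $p\notin S$, with $K'_p=I_p$ for $p\in J$, and with $K'_p\subset K_p$ at the other split primes. Each term of \eqref{eq:decomp} is then $K'$-invariant. Let
\[
Z=Z^{(0)}+Z^{(1)}+Z^{(2)}
\]
be the corresponding decomposition. The eigenvalues of the $R_n$ described below show that all three series converge absolutely for $\sigma\geq5$.

\subsection{Contribution from $L^2_0$}
On $\pi^{K'}$, the operator $\sum\lambda(n)n^{-s}R_n$ equals $\cZ_\pi(s)\mathcal U(s)$, where
\[
\mathcal U(s)=\prod_{p\in J}\sum_{a\geq0}\lambda(p^a)p^{-as}U_p^a.
\]
Since $\frac12+2\theta<\frac34$, it follows from \eqref{eq:Ubound} that $\mathcal U(s)$ is a bounded holomorphic family of operators on $(L_0^2)^{K'}$ for $\sigma\geq3/4$. By Lemma~\ref{products} and \eqref{eq:convex}, the scalar $(s-\frac32)\cL(s)\cZ_\pi(s)$ is holomorphic and $O_\ve((2+|s|+|\Omega_\pi|)^A)$ for $\frac34+\ve\leq\sigma\leq6$.

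These operators commute with $G(\R)$, and $\Omega$ is a differential operator of order two. Applying them to $\Theta^0_\Phi$ therefore gives a holomorphic family of functions whose $\cS_2$-norm is
\[
\ll_\ve(1+|s|)^A\cS_{2A+2}(\Theta^0_\Phi).
\]
By \eqref{eq:sobolev} and Lemma~\ref{decomp}, the function $(s-\frac32)\cL(s)Z^{(0)}(s)$ is tame. Since $1/\cL(s)$ is holomorphic at $s=1$, so is $Z^{(0)}(s)$.

\subsection{Contribution from the characters}
Let $\eta\in\{1,\chi\}$ with $c_\eta(\Phi)\neq0$. Then $\eta\circ\nr$ is $K'$-invariant, so $\eta$ is unramified outside $S'$. On this function we have $T_p=\eta(p)(p+1)$ for $p\notin S$, and $U_p=\eta(p)p$ for $p\in J$. Thus $\mathcal U(s)$ supplies the Euler factors of $L(s-1,f\otimes\eta)$ at the primes of $J$. By Lemma~\ref{products}, the contribution of $\eta$ to $\cL(s)Z^{(1)}(s)$ is
\[
c_\eta(\Phi)\eta(\nr g)L^{S'}(s-1,f\otimes\eta)L^S(s,f\otimes\eta)L^S(2s-1,\chi\omega\eta)\mathcal A_\eta(s,0).
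\]
Hence $(s-1)\cL(s)Z^{(1)}(s)$ is tame. A pole of $Z^{(1)}(s)$ at $s=1$ can only come from $L^S(2s-1,\chi\omega\eta)/L^S(2s-1,\omega)$. It is therefore simple, and it requires $\eta=1$ and $\omega=\chi\neq1$.

\subsection{Contribution from the Eisenstein series}
This term is present only if $d=1$, so that $\chi=1$. On $E_\Phi(\cdot,u)$, the operator $T_p$ acts by $\tau_p=p^{1+u}+p^{-u}$ for $p\notin S$, and \eqref{eq:Uquad} holds for $p\in J$. Put $U_p'=\tau_p-U_p$, so that $U_pU_p'=p$. By \eqref{eq:hecke}, the factor of $\mathcal U(s)$ at $p$ equals
\[
L_p(s-1-u,f)L_p(s+u,f)\big(1-\lambda(p)p^{-s}U_p'+\omega(p)p^{-2s}U_p'^{\,2}\big),
\]
where $L_p$ denotes the Euler factor. Let $\mathcal P(s,u)$ be the product over $p\in J$ of the last bracket. Lemma~\ref{products} gives
\begin{equation}\label{eq:eisseries}
\sum_n\lambda(n)n^{-s}(R_nE_\Phi)(g,u)=\frac{L^S(2s-1-u,\omega)}{\cL(s)}\cdot\frac{Y(s,u)}u,
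\end{equation}
where
\[
Y(s,u)=L^{S'}(s-1-u,f)L^{S'}(s+u,f)\mathcal A_1(s,u)\cdot u\,(\mathcal P(s,u)E_\Phi)(g,u).
\]
The function $Y$ is holomorphic for $\sigma>\frac34+\ve$ and $|u|<\ve$. By \S\ref{sseis} and Cauchy's formula on $|u|=\ve/2$, both $Y(s,0)$ and $\partial_uY(s,0)$ are tame. Taking the constant term of \eqref{eq:eisseries} at $u=0$, we obtain
\[
Z^{(2)}(s)=\frac1{L^S(s,f)}\left(\partial_uY(s,0)-\frac{(L^S)'}{L^S}(2s-1,\omega)\,Y(s,0)\right).
\]
Thus $(s-1)^2\cL(s)Z^{(2)}(s)$ is tame. If $\omega\neq1$, then $Z^{(2)}$ is holomorphic at $s=1$. If $\omega=1$, it has at most a simple pole there, with residue $\frac12Y(1,0)/L^S(1,f)$. Taking instead the residue of \eqref{eq:eisseries} at $u=0$ gives
\begin{equation}\label{eq:Yres}
\frac{Y(s,0)}{L^S(s,f)}=\sum_n\lambda(n)n^{-s}\kappa(R_n\Phi).
\end{equation}

\subsection{Completion of the proof}
We have shown that
\[
(s-\tfrac32)(s-1)^2\cL(s)D(s,\phi)
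\]
is tame, and that $D(s,\phi)$ has at most a simple pole at $s=1$, with none unless $\omega=\chi$.

Move the contour in \eqref{eq:mellin} to the curve $\sigma=1-c_0/\log(2+|\Im s|)$, with $c_0>0$ small. This is permitted by \S\ref{ssL} and the decay of $\phi_s$. We pick up $C_1X^{3/2}+C_2X$, where
\[
C_1=\Res_{s=3/2}D(s,\phi_{3/2}),\qquad C_2=\Res_{s=1}D(s,\phi_1).
\]
The remaining integral is
\[
\ll X\int_\R X^{-c_0/\log(2+|t|)}\frac{dt}{1+t^2}\ll X\exp(-c\sqrt{\log X}),
\]
as one sees by splitting at $|t|=\exp\sqrt{\log X}$. Under the hypothesis in the last part of the theorem, we move to $\sigma=\vartheta+\ve$ instead.

It remains to examine the constants. If $\omega=\chi=1$, only $Z^{(2)}$ contributes to $C_2$. By \eqref{eq:Yres}, \eqref{eq:reduction} and the invariance of $\kappa$, we then have, in the sense of analytic continuation,
\begin{equation}\label{eq:C2}
C_2=\frac12\sum_n\lambda(n)\kappa(\phi_1\otimes\Phi_n)n^{-s}\Big|_{s=1}.
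\end{equation}

The pole at $s=3/2$ comes only from $Z^{(0)}$. By \S\ref{ssL}, it is absent unless $\omega=1$ and $f$ corresponds to an irreducible subspace $\pi\subset L_0^2$, which is then unique. Suppose that this is so, and let $\Theta_\Phi^\pi$ be the projection of $\Theta^0_\Phi$ to $\pi$. By Lemma~\ref{good},
\begin{equation}\label{eq:C1}
\Res_{s=3/2}D(s,\phi)=r_f\sum_{n\mid S^\infty}\lambda(n)n^{-3/2}\Theta^\pi_{\phi\otimes\Phi_n}(1),\qquad r_f=\Res_{s=3/2}\cZ_\pi(s).
\end{equation}
Here $\cS_2(\Theta^\pi_{\phi\otimes\Phi_n})\ll_{\phi,\ve}n^{1/2+\theta+\ve}$ for $n\mid S^\infty$, by Lemma~\ref{bad} and \eqref{eq:Ubound}, so the sum converges absolutely. Also $r_f\neq0$, because \eqref{eq:Mp} gives
\[
M_p(\tfrac32)=(1-p^{-1})\big(1+p^{-1}-\chi(p)\lambda(p)p^{-3/2}\big)\neq0.
\]

A smooth vector $\psi\in\pi$ decays rapidly and is orthogonal to characters and Eisenstein series. Unfolding therefore gives
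\begin{equation}\label{eq:unfold}
\langle\Theta_\Phi^\pi,\psi\rangle=\int_{[G]}\Theta_\Phi\overline\psi
=\int_{H(\A)\backslash G(\A)}\Phi(g^{-1}y_0g)\int_{H(\Q)\backslash H(\A)}\overline{\psi(hg)}\,dh\,dg.
\end{equation}
In particular, $\Phi\mapsto\Theta_\Phi^\pi$ commutes with $G(\A)$. If $C_1\neq0$, then the period over $H$ does not vanish identically on $\pi$. This implies that $L(\frac12,f)L(\frac12,f\otimes\chi)\neq0$, by Waldspurger's theorem~\cite{W} if $d\neq1$, and by the Hecke integral~\cite[\S11]{JL} if $d=1$. Theorem~\ref{mainthm} is proved.\qed

\section{Proof of Theorem~\ref{sharp}}

Let $f$ have weight $k$. We take $B=M_2(\Q)$ and
\[
\iota(\bs x')=\begin{pmatrix}x_3&x_4+x_2\\x_4-x_2&-x_3\end{pmatrix},\qquad y_0=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
Then $d=1$, $b=0$ and $S=\{2\}$. Let $\Phi^\circ=\Phi^\circ_{2,0}\otimes\bigotimes_{p>2}\Phi_{p,0}$. This is the indicator function of the orbit of $y_0$ under $\prod K_p$, since all idempotents of rank one in $M_2(\Z_p)$ are conjugate.

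For $y\in V(\Q_2)$, the matrix $2^a(1+y)$ has even trace and determinant zero. If it is integral, it is therefore nilpotent modulo $2$. We have $\Phi_{2,a}(y)=1$ exactly when it is integral and congruent to $0$ or $\mat1111$. The group $K_2$ permutes the three non-zero nilpotent matrices modulo $2$ transitively, and so
\begin{equation}\label{eq:average}
\int_{K_2}g\Phi_{2,a}\,dg=\tfrac23\Phi^\circ_{2,a}+\tfrac13\Phi^\circ_{2,a+1}.
\end{equation}

\subsection{The constant $C_2$}
The operator $T_{p^a}-T_{p^{a-1}}$ has degree $p^a$. As $\kappa$ is invariant, Lemma~\ref{good} and \eqref{eq:average} give $\kappa(\phi\otimes\Phi_n)=\frac43n\kappa(\phi\otimes\Phi^\circ)$. By \eqref{eq:C2},
\[
C_2=\tfrac23L(0,f)\kappa(\phi_1\otimes\Phi^\circ).
\]
We have $L(0,f)\neq0$, by the functional equation and the fact that $L(1,f)\neq0$. Under our hypothesis $\phi_1$ is non-negative and not identically zero. Every point of $V(\R)$ is orthogonally conjugate to an upper triangular matrix, so \eqref{eq:kappa} shows that $\kappa(\phi_1\otimes\Phi^\circ)>0$.

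\subsection{The constant $C_1$}
Suppose that $L(\frac12,f)\neq0$. By tameness, $\mathcal T(\phi)=\Res_{s=3/2}D(s,\phi)$ is a distribution on $V(\R)$. By \eqref{eq:C1} we have $\mathcal T(\phi)=r_f\psi_\phi(1)$, where
\[
\psi_\phi=\sum_{a\geq0}\lambda(2^a)2^{-3a/2}\Theta^\pi_{\phi\otimes\Phi_{2^a}}.
\]

\begin{lemma}\label{nonzero}
The distribution $\mathcal T$ is not zero.
\end{lemma}

\begin{proof}
Suppose that it is. Replacing $\phi$ by its translates shows that every $\psi_\phi$ vanishes on $G(\R)$. The function $\psi_\phi$ is fixed by the matrices in $\mathrm{GL}_2(\widehat\Z)$ that are congruent to $1$ modulo $2$, and their determinants cover $\widehat\Z^\times$. Strong approximation therefore gives $\psi_\phi=0$.

Average this equation over $K_2$. By \eqref{eq:average} and Lemma~\ref{good} we get
\[
\Big(\sum_{a\geq0}\lambda(2^a)2^{-3a/2}(2h_a+h_{a+1})\Big)\Theta^\pi_{\phi\otimes\Phi^\circ}=0,
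\]
where $h_a$ is as in Lemma~\ref{euler}, with $\xi=1$, $\beta_1+\beta_2=\tau=\sqrt2\lambda(2)$ and $\beta_1\beta_2=2$. By that lemma, the sum over $a$ is a non-zero multiple of
\[
2\left(\frac34-\frac\tau8\right)+\left(\frac\tau2-\frac34\right)=\frac{3+\tau}4.
\]
This is positive, as $|\tau|\leq2\sqrt2$ by Deligne's bound. Thus $\Theta^\pi_{\phi\otimes\Phi^\circ}=0$ for every $\phi$.

Now apply \eqref{eq:unfold} with $\psi$ the adelic lift of $f$, and let $\phi$ concentrate at $y_0$. We find that
\[
0=\int_0^\infty f(it)t^{k/2}\,\frac{dt}t=(2\pi)^{-k/2}\Gamma(k/2)L(\tfrac12,f),
\]
which is a contradiction.
\end{proof}

To place the support of $w$ in a prescribed box, we need more.

\begin{lemma}\label{support}
The distribution $\mathcal T$ does not vanish on any non-empty open set.
\end{lemma}

\begin{proof}
Sending $y$ to its two eigenlines identifies $V(\R)$ with the set of pairs $(\alpha,\beta)$ of distinct points of $\mathbf P^1(\R)$. In affine coordinates, $\Omega$ acts as a non-zero multiple of $(\alpha-\beta)^2\partial_\alpha\partial_\beta$. We use the invariant measure to regard $\mathcal T$ as a generalised function. Since $\psi_\phi\in\pi$, we have $\Omega\mathcal T=\Omega_\pi\mathcal T$, and $\Omega_\pi\neq0$ because $k>2$. Moreover $\mathcal T$ is invariant under $\Gamma(2)$, which preserves $\Lambda$.

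Suppose that $\mathcal T$ vanishes on a product of open intervals. Every orbit of $\Gamma(2)$ on $\mathbf P^1(\R)$ is dense. Hence each of the lines $\alpha=\text{const}$ and $\beta=\text{const}$ meets an open set on which $\mathcal T$ vanishes. These lines are connected, and they are the projections of the null bicharacteristics of $\Omega-\Omega_\pi$.

By H\"ormander's theorem on propagation of singularities~\cite[Theorem 26.1.1]{Ho}, if a differential operator with real principal symbol annihilates a distribution, then the wave front set lies in the characteristic set and is invariant under the Hamiltonian flow. So the wave front set of $\mathcal T$ is empty, and $\mathcal T$ is smooth. The geodesic flow on $\Gamma(2)\backslash\mathbf H$ is topologically transitive, so $\Gamma(2)$ has a dense orbit on $V(\R)$. Hence $\mathcal T$ is constant. As $\Omega_\pi\neq0$, it is zero, contrary to Lemma~\ref{nonzero}.
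\end{proof}

By Lemma~\ref{support}, we have $\mathcal T(\phi)\neq0$ for some $\phi$ supported in an arbitrarily small neighbourhood of $\iota(1,1,1)$. We may take $\phi\geq0$, since the non-negative test functions on an open set span all test functions on it. Extend $\phi$ to a non-negative function of small support on $B^0\otimes\R$, and put
\[
w(\bs x)=W(x_1)\phi(\iota(\bs x'/x_1)),
\]
where $W\geq0$ is a bump function at $1$. Then $w$ is supported in $[1/2,2]^4$, and $C_1=\mathcal T(\phi)\int W(t)t^{1/2}\,dt\neq0$.\qed

\section{Proof of Theorem~\ref{tangent}}\label{sectangent}

\subsection{The upper bounds}
The form $F(0,\bs x')$ now has rank two. After a unimodular change of $\bs x'$ we have
\[
F=lx_1x_4+F_1(x_1,x_2,x_3),
\]
where $l$ is a positive integer. The binary form $q(\bs z)=F_1(0,\bs z)$ has non-zero discriminant $\Delta_q$, equal to $\det F$ up to a square. For $\bs y\in\R^2$ and $\bs k\in\Z^2$, put
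\begin{align*}
\phi_s(\bs y)&=\int_0^\infty w\big(t,t\bs y,-tF_1(1,\bs y)/l\big)t^{s-1}\,dt,\\
S_n(\bs k)&=\sum_{\substack{\bs z\bmod ln\\F_1(n,\bs z)\equiv0\bmod ln}}e\left(\frac{\bs k\cdot\bs z}{ln}\right),\qquad D_{\bs k}(s)=\sum_{n\geq1}\frac{\lambda(n)S_n(\bs k)}{n^s},
\end{align*}
where $e(x)=e^{2\pi ix}$. Mellin inversion and Poisson summation in $(x_2,x_3)$ give
\begin{equation}\label{eq:tangentmellin}
N(\lambda;X)=\frac1{2\pi i}\int_{(5)}D(s)X^s\,ds,\qquad D(s)=l^{-2}\sum_{\bs k\in\Z^2}\widehat{\phi_s}(\bs k/l)D_{\bs k}(s).
\end{equation}
The Fourier transform decays rapidly in both $|\bs k|$ and $|\Im s|$.

We have $F_1(n,\bs z)\equiv q(\bs z)\bmod n$. The standard bound for Gauss sums therefore gives
\[
S_n(\bs k)\ll\#\{\bs z\bmod n:n\mid q(\bs z)\}\ll\sum_{j\bmod n}\gcd(j,n)\ll_\ve n^{1+\ve}.
\]
Let $\Sigma$ be the set of primes dividing $2l\Delta_q$ or the level of $f$, together with those dividing $\gcd(k_1,k_2)$ if $\bs k\neq\bs0$. Write $n=n_0m$, with $n_0\mid\Sigma^\infty$ and $m$ free of primes in $\Sigma$. The substitution $\bs z=m\bs z_0+ln_0\bs z_1$ gives $S_n(\bs k)=S_{n_0}(\bs k)h_{\bs k}(m)$, where
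\[
h_{\bs k}(m)=\sum_{\substack{\bs z\bmod m\\m\mid q(\bs z)}}e\left(\frac{\bs k\cdot\bs z}m\right)
\]
is multiplicative. Thus $D_{\bs k}(s)$ is the product of a sum over $n_0$ and a sum over $m$.

We work in the strip $6/5\leq\sigma\leq5$. As $6/5>1+\theta$, the sum over $n_0$ converges absolutely there, and is $\ll A^{\#\Sigma}\ll(2+|\bs k|)^A$. For $p\notin\Sigma$, detecting the congruence with additive characters and evaluating the Gauss sums gives
\begin{gather*}
h_{\bs k}(p^a)=\chi(p)^ac_{p^a}\big(q(k_2,-k_1)\big)\qquad(\bs k\neq\bs0),\\
\sum_{a\geq0}h_{\bs0}(p^a)Y^a=\frac{1-\chi(p)Y}{(1-pY)(1-\chi(p)pY)},
\end{gather*}
where $c_m$ is Ramanujan's sum. There are three cases.

If $q(k_2,-k_1)\neq0$, then $h_{\bs k}(m)\ll|\bs k|^2$, and the sum over $m$ converges absolutely.

If $\bs k\neq\bs0$ and $q(k_2,-k_1)=0$, then $\chi=1$ and $h_{\bs k}$ is Euler's function. Lemma~\ref{euler}, with $\xi=1$ and $(\beta_1,\beta_2)=(p,0)$, shows that the sum over $m$ is
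\[
L^\Sigma(s-1,f)\prod_{p\notin\Sigma}\big(1-\lambda(p)p^{-s}+\omega(p)p^{1-2s}\big).
\]
In both these cases $D_{\bs k}(s)$ is holomorphic and $O((2+|s|+|\bs k|)^A)$ in the strip.

If $\bs k=\bs0$, we apply Lemma~\ref{euler} with $\xi=\chi(p)$ and $(\beta_1,\beta_2)=(p,\chi(p)p)$. The numerator is $1-\chi\omega(p)p^{2-2s}+O(p^{\theta-6/5})$. Altogether,
\begin{equation}\label{eq:tangentD}
D(s)=\widehat{\phi_s}(\bs0)\frac{L(s-1,f)L(s-1,f\otimes\chi)}{L(2s-2,\chi\omega)}\mathcal A(s)+\mathcal B(s).
\end{equation}
Here $\mathcal A(s)$ is a Dirichlet series, independent of $w$, that converges absolutely for $\sigma\geq6/5$, and $\mathcal B(s)$ is holomorphic and rapidly decaying in the strip. The upper bounds follow from \S\ref{ssL}, on moving the contour in \eqref{eq:tangentmellin} to $\sigma=\frac32-c_0/\log(2+|\Im s|)$, or to $\sigma=1+\vartheta/2+\ve$.

\subsection{The lower bound}
Let $F=x_1x_4-x_2x_3$, and let $f$ be holomorphic of full level. Then $\chi=\omega=1$, and $\mathcal A(s)$ has first coefficient $1$. Consider the segment $\sigma=5/4$, $|\Im s|\leq T$. By Selberg's theorem~\cite{Se}, it contains $\gg T\log T$ distinct zeros of $\zeta(2s-2)$. By Jensen's formula, it contains $O(T)$ zeros of $\mathcal A(s)$. It also contains $O(T)$ zeros of $L(s-1,f)$. This follows from the functional equation and the fact~\cite{Lu} that $L(s,f)$ has $O(T)$ zeros with $\sigma\geq3/4$ up to height $T$.

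Hence $L(s-1,f)^2\mathcal A(s)/\zeta(2s-2)$ has a pole $s_0$ with real part $5/4$. Choose $w$ so that $\widehat{\phi_{s_0}}(\bs0)\neq0$. By \eqref{eq:tangentD}, the function $D(s)$ has a pole at $s_0$. On the other hand,
\[
D(s)=\int_0^\infty N(\lambda;X)X^{-s-1}\,dX
\]
for large $\sigma$, and the integrand vanishes for small $X$. If $N(\lambda;X)=o(X^{5/4})$, this formula would hold for $\sigma>5/4$ and would give $\delta D(s_0+\delta)\to0$ as $\delta\to0^+$. This is impossible, and the proof is complete.\qed

\end{document}
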